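\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\newtheorem{claim}{Claim}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[claim]{Corollary}
\newtheorem{lem}[claim]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[claim]{Definition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\Mon}{{\mathrm{Mon}}}
\newcommand{\AGL}{{\mathrm{AGL}}}

\numberwithin{equation}{section}

\begin{document}

\title{A sharp degree bound for normalizer quotients\\ of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entin and Tsang realized every finite group $T$ as $N_{S_n}(H)/H$ with $H\le S_n$, in a degree $n$ that is doubly exponential in $|T|$. We prove that any $n\ge 7|T|+7$ will do, and that any $n\ge 5|T|$ will do once $|T|\ge 4096$. The second bound is best possible: for almost all primes $p$, the least degree for the cyclic group of order $p$ is exactly $5p$. The same bounds, increased by $2$, hold for alternating groups. The main step is to construct, from a linear code, a self-normalizing permutation group of degree at most $4|T|$ that maps onto $T$.
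\end{abstract}

\maketitle

\section{Introduction}

M\"uller \cite{Mul12} asked whether the groups $N_{S_n}(H)/H$, with $n$ and $H\le S_n$ arbitrary, include all finite groups. Entin and Tsang \cite[Theorem 1]{ET24} proved that they do. This paper is about how large $n$ has to be. We keep their terminology.

\begin{defi}
The \emph{normalizer quotients} of a group $S$ are the groups isomorphic to $N_S(H)/H$ for some $H\le S$. For a finite group $T$, let $\nu(T)$ be the least $n$ such that $T$ is a normalizer quotient of $S_n$.
\end{defi}

The degree obtained in \cite{ET24} is the order of a group with outer automorphism group $T$, constructed by Cornulier and Sambale. If $|T|=m$, this order is $p^e$, where $p>m+1$ is a prime and $e$ is roughly $m^{m-1}$ \cite[\S 3]{Sam24}. We know of no smaller general bound in the literature. Our main result is a linear one.

\begin{thm}\label{thm: main}
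Let $T$ be a finite group.
\begin{enumerate}[(i)]
\item $T$ is a normalizer quotient of $S_n$ and of $A_{n+2}$ for every $n\ge 7|T|+7$.
\item If $|T|\ge 4096$, the same is true for every $n\ge 5|T|$, and for every $n\ge 4|T|$ when $T$ is a $2$-group.
\end{enumerate}
\end{thm}

Interest in normalizer quotients comes from Galois theory, where $N_S(H)/H$ is the automorphism group, over the base field, of the fixed field of $H$ in an extension with Galois group $S$; see \cite{Ent24} for applications. Thus, for $n$ as in Theorem \ref{thm: main}, every $S_n$-extension of a field $F$ has an intermediate field $K$ with $\Aut(K/F)\cong T$.

The bound $5|T|$ for symmetric groups cannot be lowered, even by $1$.

\begin{thm}\label{thm: lower}
Let $p\ge 23$ be a prime such that none of $p+1$, $2p+1$, $3p+1$, $4p+1$ is a prime power. If $n<5p$, then $C_p$ is not a normalizer quotient of $S_n$ or of $A_n$.
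\end{thm}

\begin{cor}\label{cor: main}
We have $\nu(C_p)=5p$ for a set of primes $p$ of density $1$, which includes all primes $p>4096$ with $p\equiv 1\pmod{1800}$. Consequently
$$\max_{|T|\ge 4096}\frac{\nu(T)}{|T|}=\limsup_{|T|\to\infty}\frac{\nu(T)}{|T|}=5.$$
\end{cor}

Some arithmetic condition is needed in Theorem \ref{thm: lower}: if $2p+1$ is prime, the dihedral group of degree $2p+1$ has index $p$ in its normalizer. We do not decide whether $\nu(T)\le 5|T|$ holds for all groups of order less than $4096$. We also note that our subgroups $H$, unlike the one used for \cite[Theorem 1]{ET24}, are intransitive.

Theorem \ref{thm: main}(ii) rests on the next result. A group $G\le\Sym(\Delta)$ is \emph{self-normalizing} if $N_{\Sym(\Delta)}(G)=G$.

\begin{thm}\label{thm: self}
Let $T$ be a group of order $m\ge 4096$. Put $q=3$ and $d=3m$ if $T$ is a $2$-group, and $q=2$ and $d=4m$ otherwise. Then $S_d$ has a self-normalizing subgroup $G=C\rtimes T$, where $C$ is an elementary abelian $q$-group. Moreover $G$ has two orbits, each of size $d/2$, and every nontrivial element of $C$ moves at least four points.
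\end{thm}

The closest earlier result to Theorem \ref{thm: self} concerns abstract groups. Following work of Pettet, Sambale \cite[Theorem 4]{Sam24} constructed a finite extension of $T$ all of whose automorphisms induce inner automorphisms of $T$; see also \cite{KLMRS26} for a related rigidity property of extensions. Our groups come from linear codes. The connection between normalizers of intransitive groups and automorphisms of codes is known from computational group theory, where it is used by Chang, Jefferson and Roney-Dougal \cite{CJR22} and by Elsenhans \cite{Els23}. That every finite group is the automorphism group of some linear code is due to Phelps \cite{Phe85}.

We outline the arguments. For Theorem \ref{thm: main}(i) we turn a digraph with automorphism group $T$, supplied by a theorem of Babai \cite{Bab80}, into a ternary code. For Theorem \ref{thm: self} we let $C$ be, in essence, the graph of multiplication by an element $a$ of a quotient of $\F_qT$. Since $T$ is itself part of $G$, the only symmetries of $C$ that matter are those normalizing $T$, and these are few enough to be excluded by counting. Letting $G$ act on $|T|$ further points, through the regular representation of $T$, then enlarges its normalizer by exactly a direct factor $T$. For Theorem \ref{thm: lower} we show that in degree less than $5p$ only cyclic codes can intervene. A cyclic code always has a multiplier, and this produces an unwanted element of the normalizer. The proof of Theorem \ref{thm: lower} depends on the classification of finite simple groups, through one bound on outer automorphism groups.

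The construction of groups from codes is set up in \S\ref{sec: codes}. Theorems \ref{thm: self} and \ref{thm: lower} are proved in \S\ref{sec: self} and \S\ref{sec: lower} respectively, and Theorem \ref{thm: main} and Corollary \ref{cor: main} are deduced in \S\ref{sec: main}. Throughout, permutations act on the left, $G^\Delta$ is the group induced by $G$ on an invariant set $\Delta$, and $V_4$ is the normal subgroup of order $4$ in $S_4$.

\section{The code construction}\label{sec: codes}

Let $q\in\{2,3\}$, let $X$ be a finite set, and let $\Mon(X)=\F_q^\times\wr\Sym(X)$ be the group of monomial transformations of $\F_q^X$. A \emph{code} is a subspace of $\F_q^X$, and the \emph{weight} of a vector is its number of nonzero coordinates. We call the subsets $\{x\}\times\F_q$ of $X\times\F_q$ \emph{fibers}. Every permutation of $\F_q$ is affine, so the stabilizer in $\Sym(X\times\F_q)$ of the partition into fibers is
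$$W(X)=S_q\wr\Sym(X)=\F_q^X\rtimes\Mon(X).$$
Here $v\in\F_q^X$ acts by $(x,c)\mapsto(x,c+v_x)$.

\begin{lem}\label{lem: normalizer}
Let $L\le\Mon(X)$, and let $C\le\F_q^X$ be an $L$-invariant code such that $L$ fixes no nonzero vector of $\F_q^X/C$. Then
$$N_{W(X)}(C\rtimes L)=C\rtimes\{w\in N_{\Mon(X)}(L):wC=C\}.$$
\end{lem}

\begin{proof}
The right side clearly normalizes $G=C\rtimes L$. Suppose that $vw$ normalizes $G$, where $v\in\F_q^X$ and $w\in\Mon(X)$. Then $w$ preserves $G\cap\F_q^X=C$ and normalizes the image $L$ of $G$ in $\Mon(X)$. Hence $w$ normalizes $G$, and so does $v$. Taking commutators gives $v-lv\in C$ for all $l\in L$, and therefore $v\in C$.
\end{proof}

Our first application starts from a matrix.

\begin{defi}
A square matrix $B$ over $\F_3$ is \emph{admissible} if every row and every column contains a zero. We write $\Aut(B)$ for the group of pairs $(\sigma,\tau)$, consisting of a permutation of the rows and a permutation of the columns, such that $B_{\sigma i,\tau j}=B_{i,j}$ for all $i,j$.
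\end{defi}

\begin{lem}\label{lem: matrix}
Let $B$ be an admissible $k\times k$ matrix and let $d=7k+7$. There is a subgroup $H\le S_d$ with $N_{S_d}(H)/H\cong\Aut(B)$, whose orbits have size $3$ or $4$ and whose nontrivial elements move at least four points.
\end{lem}

\begin{proof}
Border $B$ with a row and a column of ones, both indexed by $0$. Let $X=X_1\sqcup X_2$, where $X_1,X_2$ are copies of $\{0,\ldots,k\}$, and denote the corresponding basis vectors of $\F_3^X$ by $e_i$ and $f_j$. Let $C$ be spanned by the vectors
$$c_i=e_i+\sum_{j=0}^kB_{i,j}f_j\qquad(0\le i\le k),$$
and put $G=C\rtimes\{\pm1\}\le S_3^X$. No coordinate vanishes on $C$, and $C$ has no vector of weight $1$. So $G$ is transitive on each fiber, and each nontrivial element of $G$ acts nontrivially on at least two fibers.

The surjection $S_4\to S_3$ induces a surjection
$$W=(S_4\wr\Sym(X_1))\times(S_3\wr\Sym(X_2))\longrightarrow\overline W=W(X_1)\times W(X_2)$$
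with kernel $V_4^{X_1}$. Let $W$ act in the natural way on $4(k+1)+3(k+1)=d$ points, and let $H$ be the preimage of $G$. Then $H$ has $k+1$ orbits of size $4$ and $k+1$ of size $3$, and its nontrivial elements move at least four points. The normalizer of $H$ permutes these orbits, so it lies in $W$. Hence $N_{S_d}(H)/H\cong N_{\overline W}(G)/G$. By Lemma \ref{lem: normalizer} this is $\Gamma/\{\pm1\}$, where $\Gamma$ is the stabilizer of $C$ in $\Mon(X_1)\times\Mon(X_2)$.

The map $e_i\mapsto\epsilon_ie_{\sigma i}$, $f_j\mapsto\delta_jf_{\tau j}$ lies in $\Gamma$ if and only if it sends each $c_i$ to $\epsilon_ic_{\sigma i}$, that is,
$$\epsilon_iB_{\sigma i,\tau j}=\delta_jB_{i,j}\qquad(0\le i,j\le k).$$
Row $0$ and column $0$ are the only ones without a zero, so $\sigma$ and $\tau$ must fix $0$. The equations with $i=0$ or $j=0$ then say that all the signs $\epsilon_i,\delta_j$ are equal. Thus $\Gamma\cong\{\pm1\}\times\Aut(B)$.
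\end{proof}

\begin{lem}\label{lem: Babai}
Every finite group $T$ is isomorphic to $\Aut(B)$ for an admissible $k\times k$ matrix $B$ with $k\le|T|$.
\end{lem}

\begin{proof}
Given a digraph without loops, put $B_{i,i}=0$, and for $i\ne j$ put $B_{i,j}=1$ if $(i,j)$ is an arc and $B_{i,j}=2$ otherwise. The zeros force $\sigma=\tau$, so $\Aut(B)$ is the automorphism group of the digraph. By Babai's theorem \cite{Bab80}, every finite group $T$ other than $C_2^2$, $C_2^3$, $C_2^4$, $C_3^2$ and $Q_8$ has a Cayley digraph whose full automorphism group is $T$.

For $T=C_r^e$, take $e$ disjoint directed $r$-cycles and add all arcs from the $i$-th cycle to the $j$-th whenever $i<j$. The cycles are distinguished by their out-degrees, so the automorphism group is $C_r^e$, and there are $re\le r^e$ vertices.

For $T=Q_8$, with the usual generators $\mathbf i,\mathbf j$, put $B_{s,t}=f(s^{-1}t)$ for $s,t\in T$, where $f(1)=f(\mathbf i)=1$, $f(-\mathbf i)=f(\mathbf j)=2$, and $f=0$ elsewhere. Left translations embed $T$ in $\Aut(B)$. Conversely, let $(\sigma,\tau)\in\Aut(B)$. The entries equal to $1$ define a bipartite graph on the rows and columns. It consists of two $8$-cycles, in which column $t$ is opposite to column $-t$. Hence $\tau(-t)=-\tau(t)$, and the pair $(B_{s,t},B_{s,-t})$ is preserved. This pair equals $(1,0)$, $(1,2)$, $(2,0)$ exactly when $t=s$, $s\mathbf i$, $s\mathbf j$ respectively. So $\sigma=\tau$, and this permutation commutes with right multiplication by $\mathbf i$ and $\mathbf j$. It is therefore a left translation.
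\end{proof}

\section{Self-normalizing extensions}\label{sec: self}

Let $T$ be a group of order $m>1$. We choose a prime $q$ and a normal subgroup $K$ of $T$ as follows.
\begin{enumerate}[(a)]
\item If $T$ is not a $2$-group, then $q=2$ and $K$ is generated by the elements of odd order. Thus $|K|\ge3$.
\item If $T$ is a $2$-group, then $q=3$ and $K=\langle z\rangle$ for a central involution $z$.
\end{enumerate}
For $Y\subseteq T$ write $\widehat Y=\sum_{y\in Y}y\in\F_qT$. The elements $\widehat Y$ with $Y\in T/K$ span a two-sided ideal $I$, and we put $R=\F_qT/I$. As a vector space,
\begin{equation}\label{eq: R}
R=\bigoplus_{Y\in T/K}R_Y,\qquad R_Y=\F_qY/\F_q\widehat Y,\qquad\dim R_Y=|K|-1.
\end{equation}
Let $\Phi$ be the group of permutations of $T$ of the form
$$\phi(t)=\alpha(t)h\qquad(h\in T,\ \alpha\in\Aut(T),\ \alpha(K)=K).$$
It acts linearly on $\F_qT$ and on $R$. Since $T$ can be generated by at most $\log_2m$ elements,
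\begin{equation}\label{eq: Phi}
|\Phi|\le m^{1+\log_2m}.
\end{equation}

\begin{lem}\label{lem: no fixed}
No nonzero element of $R$ is fixed by left multiplication by $T$.
\end{lem}

\begin{proof}
In case (b), $z$ acts as $-1$. In case (a), let $u\in\F_2T$ satisfy $gu-u\in I$ for all $g\in K$. As $K$ acts trivially on $I$, the map $g\mapsto gu-u$ is a homomorphism from $K$ to the $2$-group $I$. It vanishes because $K$ is generated by elements of odd order. So $u$ is fixed by $K$, which means that $u\in I$.
\end{proof}

\begin{lem}\label{lem: rank}
If $1\ne\phi\in\Phi$, then $\phi-1$ has rank at least $m/8$ on $R$.
\end{lem}

\begin{proof}
The fixed points of $t\mapsto\alpha(t)h$, if there are any, form a coset of the subgroup fixed by $\alpha$. So $\phi$ moves at least $m/2$ elements of $T$. It permutes the summands in (\ref{eq: R}). Consider one of its cycles on $T/K$, and let $s$ be the number of elements that $\phi$ moves in the cosets of this cycle. It suffices to show that $\phi-1$ has rank at least $s/4$ on the sum of the corresponding spaces $R_Y$.

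If the cycle has length $l\ge2$, a fixed vector is determined by one of its components. So the rank is at least $(l-1)(|K|-1)\ge l|K|/4=s/4$.

Suppose that the cycle is a single coset $Y$ and that $s>0$. The rank is at least $s/2$ on $\F_qY$, hence at least $s/2-1$ on $R_Y$. It is also at least $1$ on $R_Y$. Indeed, if $\phi(t)\ne t$ then $\phi(t)-t$ is not a multiple of $\widehat Y$, because $|Y|\ge3$ in case (a) and $1\ne-1$ in case (b). Finally $\max(1,s/2-1)\ge s/4$.
\end{proof}

The next lemma will exclude symmetries that interchange the two orbits of our group. The equation it concerns can have many solutions, so the proof treats two cases: either there are enough nonunits, or solutions are rare.

\begin{lem}\label{lem: swap}
The proportion of $a\in R$ such that $\phi(a)a\ne1$ for all $\phi\in\Phi$ is at least $1/(9|\Phi|^2)$.
\end{lem}

\begin{proof}
Let $\overline R$ be the quotient of $R$ by its Jacobson radical. Choose a simple factor $\mathrm{M}_e(F)$ of $\overline R$, where $F$ is a finite field, and put $s=|F|$.

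Every nonunit $a$ has the required property. The proportion of nonunits is at least the proportion of singular matrices in $\mathrm M_e(F)$, namely $1-\prod_{i=1}^e(1-s^{-i})\ge1/s$. This settles the case $s\le9|\Phi|^2$.

Assume that $s>9|\Phi|^2$, and fix $\phi\in\Phi$, say $\phi(t)=\alpha(t)h$. Then $\alpha$ induces a ring automorphism of $\overline R$, and $\phi$ acts on $\overline R$ by $b\mapsto\alpha(b)h$. View $F^\times$ as a group of central units of $\overline R$, with component $1$ in the other simple factors. It acts freely by multiplication on the units of $\overline R$. If $b$ and $\lambda b$ are both solutions of $\phi(b)b=1$, with $\lambda\in F^\times$, then
\begin{equation}\label{eq: lambda}
\alpha(\lambda)\lambda=1,\qquad\text{or equivalently}\qquad\alpha^{-1}(\lambda)\lambda=1.
\end{equation}
If $\alpha$ moves the chosen factor, this forces $\lambda=1$. Otherwise $\alpha$ induces an automorphism of $F$, and one of $\alpha,\alpha^{-1}$ acts on $F$ as $\lambda\mapsto\lambda^j$ with $1\le j\le\sqrt s$. In both cases (\ref{eq: lambda}) has at most $\sqrt s+1$ solutions. Hence the proportion of $b\in\overline R$ with $\phi(b)b=1$ is at most
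$$\frac{\sqrt s+1}{s-1}=\frac1{\sqrt s-1}\le\frac1{2|\Phi|}.$$
The same bound holds in $R$, since solutions in $R$ map to solutions in $\overline R$. Summing over $\phi$, we find that at least half of the elements of $R$ have the required property.
\end{proof}

\begin{lem}\label{lem: a}
If $m\ge4096$, there exists $a\in R$ such that $\phi(a)\ne a$ for all $1\ne\phi\in\Phi$, and $\phi(a)a\ne1$ for all $\phi\in\Phi$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: rank}, the first condition fails for a proportion of at most $|\Phi|2^{-m/8}$ of the elements of $R$. By Lemma \ref{lem: swap} it is therefore enough to have $9|\Phi|^3<2^{m/8}$. With $x=\log_2m$, this follows from (\ref{eq: Phi}) and the inequality
$$4+3x+3x^2<2^{x-3}\qquad(x\ge12).$$
At $x=12$ the inequality reads $472<512$, and the ratio of the right side to the left side is increasing for $x\ge12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: self}]
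In case (a) let $M=\F_2T$, with basis $T$. In case (b) let $M=R$, with a basis given by coset representatives for $K$ in $T$; here $z=-1$ in $M$. In both cases $T$ is identified with the set of nonzero scalar multiples of the basis vectors, and it acts monomially and faithfully on $M$ by left multiplication. Write $u\mapsto\bar u$ for the natural map $M\to R$.

Identify $M\oplus M$ with $\F_q^X$ using these bases, so that $|X\times\F_q|=d$, and embed $T$ in $\Mon(X)$ diagonally. Choose $a$ as in Lemma \ref{lem: a}; note that $a\ne0$. Define
$$C=\{(u,v)\in M\oplus M:\bar v=\bar ua\},\qquad G=C\rtimes T\le W(X).$$
The code $C$ is the kernel of the surjective homomorphism of left $T$-modules $(u,v)\mapsto\bar v-\bar ua$. Hence $\F_q^X/C\cong R$, and by Lemma \ref{lem: no fixed} the hypothesis of Lemma \ref{lem: normalizer} holds with $L=T$. No vector $(t,0)$ or $(0,t)$ with $t\in T$ lies in $C$, because $a\ne0$ and $\bar t$ is a unit. So nonzero elements of $C$ have weight at least $2$ and move at least four points.

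We check next that the orbits of $C$ are the fibers and that the normalizer of $G$ in $\Sym(X\times\F_q)$ permutes them. In case (b), no coordinate vanishes on $C$, since $a\ne0$ and $T$ is transitive on each half of $X$. Moreover $C$ is the unique Sylow $3$-subgroup of $G$, so both claims follow. In case (a), let $G_0$ be generated by the elements of $G$ that have a fixed point. As $T$ permutes the fibers freely, $G_0\le C$. On the other hand $G_0$ contains $(\widehat T,0)$ and $(0,\widehat T)$, which lie in $C$ because $\widehat T\in I$. So the orbits of $G_0$ and of $C$ are the fibers, and any permutation normalizing $G$ normalizes $G_0$. In both cases, then, $G$ has two orbits of size $d/2$ and its normalizer lies in $W(X)$.

By Lemma \ref{lem: normalizer} it remains to show that if $w\in\Mon(X)$ normalizes $T$ and preserves $C$, then $w\in T$. The nonzero multiples of the basis vectors of $M\oplus M$ form two regular $T$-orbits, those of $(1,0)$ and $(0,1)$, and $w$ permutes these two orbits. After multiplying $w$ by an element of $T$, we may assume that for some $h\in T$ either
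$$w(1,0)=(1,0),\quad w(0,1)=(0,h)\qquad\text{or}\qquad w(1,0)=(0,1),\quad w(0,1)=(h,0).$$
Let $\alpha(t)=wtw^{-1}$. Then $\alpha(K)=K$, because $K$ is characteristic in case (a) and consists of scalars in case (b). So $\phi(t)=\alpha(t)h$ defines an element of $\Phi$, and by linearity we have, respectively,
$$w(u,v)=(\alpha(u),\phi(v))\qquad\text{or}\qquad w(u,v)=(\phi(v),\alpha(u)).$$
Apply $w$ to a vector $(1,v)\in C$, so that $\bar v=a$. In the second case we get $\phi(a)a=1$, which is impossible. In the first case we get $\phi(a)=a$, so $\phi=1$. Then $h=1$ and $\alpha=1$, and $w=1$.
\end{proof}

\section{Normalizer quotients of prime order}\label{sec: lower}

In this section $p$ satisfies the hypotheses of Theorem \ref{thm: lower}. We use the following consequence of the classification of finite simple groups, due to Guralnick, Mar\'oti and Pyber \cite[Lemma 7.7]{GMP17}: if a nonabelian simple group $L$ embeds in $S_k$, then
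\begin{equation}\label{eq: out}
|\Out(L)|\le3\log_2k.
\end{equation}
We also use the elementary fact that each composition factor of a subdirect product is a composition factor of one of the factors.

\begin{lem}\label{lem: transitive}
Let $Y$ be a transitive group of degree less than $5p$ with a composition factor $C_p$. Then, as a permutation group, $Y$ is contained in $S_a\wr\AGL_1(p)\wr S_b$ in its imprimitive action on $abp$ points, for some $a,b$ with $ab\le4$.
\end{lem}

\begin{proof}
A maximal chain of $Y$-invariant partitions gives an embedding $Y\le U_1\wr\cdots\wr U_l$, where $U_i$ is the primitive group induced by the stabilizer of a block of the $i$-th partition on the blocks of the preceding partition inside it. The kernels of $Y$ on these partitions form a normal series, whose $i$-th factor is a subdirect product of normal subgroups of copies of $U_i$. Hence some $U=U_i$, of degree $k<5p$, has a composition factor $C_p$. It suffices to show that $k=p$ and $U\le\AGL_1(p)$.

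Suppose that the socle of $U$ is $L^e$ with $L$ nonabelian simple. Then $U/L^e$ embeds in $\Out(L)\wr S_e$, so either $p$ divides $|\Out(L)|$ or $p\le e$. The first is excluded by (\ref{eq: out}), as $3\log_2(5p)<p$ for $p\ge23$. For the second, $|L|$ has a prime divisor $r\ge5$ by Burnside's theorem, and $C_r^e\le S_k$ gives $5e\le re\le k<5p$.

So the socle is abelian, $k=r^e$ for a prime $r$, and $U\le\AGL_e(r)$. If $r\ne p$, then $p$ divides $r^j-1$ for some $1\le j\le e$. Then $r^j$ is one of $p+1,\ldots,4p+1$, contrary to hypothesis. Thus $r=p$ and $k=p$.
\end{proof}

\begin{lem}\label{lem: structure}
Let $N\le S_n$ with $n<5p$. Then $N=DPE$ for subgroups $D,P,E$ with the following properties.
\begin{enumerate}[(i)]
\item $P$ is an elementary abelian $p$-group, $D$ is a normal $p'$-subgroup of $N$ whose orbits have size at most $4$, and $D=[D,P]$.
\item The set $\Lambda$ of points moved by $P$ is $N$-invariant, and $D$ fixes all points outside $\Lambda$.
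\item $E$ normalizes $P$ and has no composition factor $C_p$, and $E^\Lambda$ is a $p'$-group.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be the union of the $N$-orbits $\Delta$ for which $N^\Delta$ has a composition factor $C_p$. Let $N_1\trianglelefteq N$ consist of the elements fixing every point outside $\Omega$. Then $N/N_1$ has no composition factor $C_p$.

By Lemma \ref{lem: transitive}, $N^\Omega$ lies in a direct product $W$ of groups $S_a\wr\AGL_1(p)\wr S_b$ with $ab\le4$. The group $W$ is solvable. The product $W_0$ of the subgroups $S_a^{pb}$ is a normal $p'$-subgroup with orbits of size at most $4$, and $W/W_0$ has a normal Sylow $p$-subgroup $W_1/W_0$. Put $B=N_1\cap W_0$, and let $P$ be a Sylow $p$-subgroup of $N_1$; it is elementary abelian because $n<p^2$. Then $B$ and $BP=N_1\cap W_1$ are normal in $N$. Put $D=[B,P]$. The group $DP$ is generated by the $p$-elements of $BP$, so $DP$ and $D=DP\cap B$ are normal in $N$. By coprime action $D=[D,P]$. This proves (i).

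If $P$ fixes a point, it preserves the $D$-orbit of that point. This orbit has fewer than $p$ points, so $P$ acts trivially on it, and so does $D=[D,P]$. Thus $\Lambda$ is the set of points moved by the normal subgroup $DP$, which proves (ii).

By the Frattini argument $N=DN_N(P)$. Neither $N/DP$ nor $N_{DP}(P)/P$ has a composition factor $C_p$, so $N_N(P)/P$ has none. As $N^\Lambda$ is solvable, $P$ is a normal Sylow $p$-subgroup of $N_N(P)^\Lambda$. It has a complement there by the Schur--Zassenhaus theorem. Let $E$ be the preimage of this complement in $N_N(P)$. Then $N_N(P)=P\rtimes E$, so $N=DPE$ and (iii) holds.
\end{proof}

We index the coordinates of a $p$-fold direct power by $\F_p$. The \emph{shift} is the coordinate permutation $j\mapsto j+1$, and the \emph{multiplier} $\mu$ is the permutation $j\mapsto\mu j$. Recall the classical fact that a \emph{cyclic code} over $\F_\mu$, that is, a shift-invariant subspace of $\F_\mu^p$, is invariant under the multiplier $\mu$. Indeed, such a code is an ideal of $\F_\mu[y]/(y^p-1)$, and $f(y^\mu)=f(y)^\mu$. We need this for $\mu=2,3,4$, together with a nonabelian variant.

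\begin{lem}\label{lem: multiplier}
Let $J$ be one of $S_2,A_3,S_3,A_4,S_4$, and let $\mu=|J/J'|\in\{2,3\}$. Let $D\le J^p$ be a subdirect product that is normalized by the shift $x$ and satisfies $D=[D,\langle x\rangle]$. Then $D$ is invariant under the multiplier $\mu$.
\end{lem}

\begin{proof}
It suffices to prove that $D\ge(J')^p$, since $D$ is then the full preimage of a cyclic code over $\F_\mu$. This is trivial if $J$ is abelian.

Let $J$ be $S_3$ or $A_4$. The $j$-th factor of $(J')^p$ is an irreducible $D$-module, whose kernel $D_j$ has index $\mu$ in $D$. The equivalence relation $D_i=D_j$ on $\F_p$ is shift-invariant, so the $D_j$ are either all equal or all distinct. If they were all equal, $x$ would act on the group $D/D_0$ of order $\mu$, necessarily trivially, contradicting $D=[D,\langle x\rangle]$. So the $p$ modules are pairwise nonisomorphic. The submodule $D'$ of their direct sum projects onto each of them, and hence $D'=(J')^p$.

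Let $J=S_4$. By the previous case, the image of $D$ in $(S_4/V_4)^p$ contains $(A_4/V_4)^p$. Therefore the factors of $V_4^p$ are irreducible $D$-modules with distinct kernels. The submodule $D''$ of $V_4^p$ projects onto each of them, so $D''=V_4^p$, and $D\ge A_4^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Let $S$ be $S_n$ or $A_n$ with $n<5p$. Suppose that $H\le S$ has normalizer $N=N_S(H)$ with $N/H\cong C_p$, and let $D,P,E,\Lambda$ be as in Lemma \ref{lem: structure}. The images of $D$ and $E$ in $N/H$ are trivial, so
\begin{equation}\label{eq: H}
H=D(P\cap H)E\qquad\text{and}\qquad P\not\le H.
\end{equation}

Call the orbits of $D$ on $\Lambda$ \emph{cells}, and the orbits of $DP$ on $\Lambda$ \emph{rings}. An element of $P$ that preserves a cell fixes it pointwise. Hence every ring consists of $p$ cells, and $P$ induces on the ring a group of order $p$ that permutes the cells cyclically. The stabilizer of a ring in $E$ acts on its cells as a $p'$-subgroup of $\AGL_1(p)$, and so preserves a cell. Choose such a cell for one ring in each $E$-orbit of rings, and take all images under $E$. Their union is an $E$-invariant set $\Sigma$ consisting of one cell from each ring. It meets each $P$-orbit in $\Lambda$ exactly once, so $|\Sigma|=|\Lambda|/p\le4$.

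For $\mu\in\{2,3,4\}$ define $\tau_\mu\in S_n$ to be the identity outside $\Lambda$, and put
$$\tau_\mu(x\sigma)=x^\mu\sigma\qquad(x\in P,\ \sigma\in\Sigma).$$
This is a well-defined permutation because $P$ is an elementary abelian $p$-group. It satisfies $\tau_\mu x\tau_\mu^{-1}=x^\mu$ for $x\in P$, so it normalizes $P\cap H$. It commutes with $E$, because $E$ normalizes $P$ and preserves $\Sigma$. If $x\in P$ acts nontrivially on a ring and $\Sigma_0$ is the chosen cell in that ring, we identify the ring with $\F_p\times\Sigma_0$ by $(j,\sigma)\mapsto x^j\sigma$. Then $x$ acts as the shift and $\tau_\mu$ as the multiplier $\mu$.

We claim that some $\tau_\mu$ normalizes $H$. By (\ref{eq: H}) this holds if $\tau_\mu$ normalizes $D$, so we may assume that $D\ne1$.

Suppose first that $D$ acts nontrivially on just one ring, and acts primitively on its cells. Then $D$ is a subdirect product in $J^p$, where $J$ is primitive of degree $2$, $3$ or $4$, and the claim follows from Lemma \ref{lem: multiplier}.

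Otherwise, as $|\Sigma|\le4$, there are either exactly two rings, both with cells of size $2$, or a single ring, with cells of size $4$ on which $D$ acts imprimitively. In both situations $|\Sigma|=4$, $D$ is a $2$-group, and $|P|\le p^2$.

If $|P|=p^2$, there are two rings, and $P=P_1\times P_2$ with $P_i$ supported on the $i$-th ring. Then $D=[D,P]=[D,P_1]\times[D,P_2]$. Each factor is a binary cyclic code supported on one ring, so $\tau_2$ normalizes $D$.

There remains the case $|P|=p$. Here $[P,E]\le P\cap H=1$ and $H=DE$. Identify $\Lambda$ with $\F_p\times\Sigma$ using a generator of $P$. Then $E$ acts on $\Lambda$ through the second coordinate only, as the group $Q=E^\Sigma\le S_4$. Also $D\le J^p$, where $J=D^\Sigma$ is a nontrivial $2$-subgroup of $S_4$ normalized by $Q$.

If $Q$ contains an element of order $3$, then $J=V_4$, since every other nontrivial $2$-subgroup of $S_4$ has a $2$-group as its normalizer. That element makes $J$ a one-dimensional space over $\F_4$, and makes $D$ a cyclic code over $\F_4$. So $\tau_4$ normalizes $D$.

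If instead $Q$ is a $2$-group, then so is $H^\Lambda$. Let $J^p$ act trivially outside $\Lambda$ and put $F=J^p\cap S$, a $2$-group containing $D$ and normalized by $H$. We show that $F\le H$. If not, $F\cap H$ has an even number of left cosets in $F$. The group $H$ permutes them by conjugation through the $2$-group $H^\Lambda$, and it fixes the trivial coset. So it fixes a coset $g(F\cap H)$ with $g\notin H$. This means that $g^{-1}hgh^{-1}\in H$ for all $h\in H$, so $g\in N$. But $g$ is a $2$-element and $|N/H|$ is odd, so $g\in H$, a contradiction. Therefore $H=FE$, and this group is normalized by $\tau_2$. The claim is proved.

Now $\tau_\mu^2$ is an even permutation normalizing $H$, so it lies in $N$. Since $N/H$ is abelian,
$$x^{\mu^2-1}=\tau_\mu^2x\tau_\mu^{-2}x^{-1}\in H\qquad(x\in P).$$
As $\mu^2-1\in\{3,8,15\}$ is prime to $p$, we get $P\le H$, contrary to (\ref{eq: H}).
\end{proof}

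\section{Derivation of Theorem \ref{thm: main} and Corollary \ref{cor: main}}\label{sec: main}

\begin{lem}\label{lem: regular}
Let $G\le\Sym(\Delta)$ be self-normalizing, and let $\pi:G\to T$ be a surjective homomorphism. Assume that no orbit of $G$ has size $|T|$. Let $H\le\Sym(\Delta\sqcup T)$ be the copy of $G$ in which $g$ acts on $\Delta$ as given and on $T$ by left multiplication by $\pi(g)$. Then $N_{\Sym(\Delta\sqcup T)}(H)/H\cong T$.
\end{lem}

\begin{proof}
Let $Z\cong T$ be the group of right multiplications of $T$, acting trivially on $\Delta$. It centralizes $H$, and $H\cap Z=1$ because $H$ is faithful on $\Delta$. We show that the normalizer of $H$ is $H\times Z$.

Let $y$ normalize $H$. It preserves $T$, the only orbit of size $|T|$, and its restriction to $\Delta$ normalizes $G$. After multiplying $y$ by an element of $H$, we may assume that $y$ is trivial on $\Delta$. For $h\in H$, the elements $yhy^{-1}$ and $h$ of $H$ then agree on $\Delta$, so they are equal. Thus $y$ commutes with all left multiplications of $T$, and $y\in Z$.
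\end{proof}

To pass to larger degrees we use the subgroups from \cite[Lemma 4.1]{ET24}. That lemma requires the degree to be more than doubled. Under a mild hypothesis on $H$ this can be avoided.

\begin{lem}\label{lem: padding}
Let $H\le S_d$. Assume that all orbits of $H$ have size at least $3$ and that every nontrivial element of $H$ moves at least four points. Then $N_{S_d}(H)/H$ is a normalizer quotient of $S_{d+k}$ for all $k\ge0$, and of $A_{d+k}$ for all $k\ge2$.
\end{lem}

\begin{proof}
Put $N=N_{S_d}(H)$ and $H_1=H\times S_k\le S_{d+k}$, and for $k\ge2$ put $H_2=H_1\cap A_{d+k}$. Each $H_i$ projects onto $H$. If $k\le2$, the $k$ new points are those lying in $H_i$-orbits of size at most $2$. If $k\ge3$, they are those moved by some $3$-cycle in $H_i$. So the normalizer of $H_i$ in $S_{d+k}$ lies in $S_d\times S_k$, and it follows that it equals $N\times S_k$. The quotient by $H_1$ is $N/H$. For $k\ge2$ the group $H_1$ contains an odd permutation, so
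$$N_{A_{d+k}}(H_2)/H_2=\frac{(N\times S_k)\cap A_{d+k}}{H_1\cap A_{d+k}}\cong\frac{N\times S_k}{H_1}\cong N/H,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For (i), Lemmas \ref{lem: Babai} and \ref{lem: matrix} give a group $H$ of degree at most $7|T|+7$ with normalizer quotient $T$, and Lemma \ref{lem: padding} applies to it.

For (ii), let $m=|T|$ and take $G=C\rtimes T$ from Theorem \ref{thm: self}. Its orbits have size $2m$ or $3m/2$, so Lemma \ref{lem: regular} applies to the projection $G\to T$. We obtain a group $H$ with normalizer quotient $T$, of degree $4m$ if $T$ is a $2$-group and of degree $5m$ otherwise. All its orbits have size at least $m$. Its elements outside $C$ move all $m$ added points, and the nontrivial elements of $C$ move at least four points. Lemma \ref{lem: padding} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
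By Theorems \ref{thm: main} and \ref{thm: lower}, we have $\nu(C_p)=5p$ whenever $p>4096$ and none of $p+1,\ldots,4p+1$ is a prime power. If $p\equiv1\pmod{1800}$, then
$$p+1\equiv2\ (\mathrm{mod}\ 4),\quad 2p+1\equiv3\ (\mathrm{mod}\ 9),\quad 3p+1\equiv4\ (\mathrm{mod}\ 8),\quad 4p+1\equiv5\ (\mathrm{mod}\ 25),$$
so none of these numbers is a prime power. There are infinitely many such primes by Dirichlet's theorem. Together with Theorem \ref{thm: main}(ii), this gives the values of the maximum and the upper limit.

For the density statement, note that $p+1$ and $3p+1$ are even for odd $p$, and that there are $O(\sqrt x)$ proper prime powers up to $4x+1$. By Brun's sieve \cite{HR74}, the number of primes $p\le x$ for which $2p+1$ or $4p+1$ is prime is $O(x/\log^2x)$. So the excluded primes have density $0$ among all primes.
\end{proof}

\begin{thebibliography}{KLMRS26}

\bibitem[Bab80]{Bab80} L. Babai, \emph{Finite digraphs with given regular automorphism groups}, Period. Math. Hungar. \textbf{11} (1980), 257--270.

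\bibitem[CJR22]{CJR22} M. S. Chang, C. Jefferson and C. M. Roney-Dougal, \emph{Computing normalisers of intransitive groups}, J. Algebra \textbf{605} (2022); arXiv:2112.00388.

\bibitem[Els23]{Els23} A.-S. Elsenhans, \emph{Computing symmetric normalisers}, arXiv:2303.13734.

\bibitem[Ent24]{Ent24} A. Entin, \emph{Automorphism groups of finite extensions of fields and the minimal ramification problem}, arXiv:2408.12441.

\bibitem[ET24]{ET24} A. Entin and C. Tsang, \emph{Normalizer quotients of symmetric groups and inner holomorphs}, arXiv:2408.07133.

\bibitem[GMP17]{GMP17} R. M. Guralnick, A. Mar\'oti and L. Pyber, \emph{Normalizers of primitive permutation groups}, Adv. Math. \textbf{310} (2017), 1017--1063; arXiv:1603.00187.

\bibitem[HR74]{HR74} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem[KLMRS26]{KLMRS26} I. Karshon, A. Lubotzky, D. B. McReynolds, A. W. Reid and M. Shusterman, \emph{Subgroups with all finite preimages isomorphic are conjugate}, arXiv:2602.15463.

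\bibitem[M\"ul12]{Mul12} P. M\"uller, question on normalizer quotients of symmetric groups, MathOverflow, 2012.

\bibitem[Phe85]{Phe85} K. T. Phelps, \emph{Every finite group is the automorphism group of some linear code}, Congr. Numer. \textbf{49} (1985).

\bibitem[Sam24]{Sam24} B. Sambale, \emph{Characterizing inner automorphisms and realizing outer automorphisms}, arXiv:2405.02992.

\end{thebibliography}

\end{document}
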